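\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage{hyperref}

\titleformat{\subsection}[runin]
{\normalfont\normalsize\bfseries}{\thesubsection}{1em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\D}{\mathrm{d}}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\graph}{graph}

\title{A short proof of the normal form and deformation theorem\\
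for Lagrangian $NQ$-submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cueca and Schnitzer showed that a Lagrangian $NQ$-submanifold $\cL$ of a
symplectic $NQ$-manifold of degree $n\geq 1$ has a neighbourhood
symplectomorphic to $T^*[n]\cL$, and that the resulting $L_\infty$-algebra is
unique up to isomorphism and governs the formal deformations of $\cL$. We give a
shorter proof. The symplectomorphism is a limit along the flow of one explicit
vector field, so neither a graded tubular neighbourhood theorem nor a
Darboux--Weinstein theorem is needed. All the $L_\infty$-algebras are read off
from a single differential coalgebra, which makes the isomorphisms between them
canonical.
\end{abstract}

\tableofcontents

\section{Introduction}

Graded symplectic geometry describes coisotropic submanifolds of Poisson
manifolds and Dirac structures with support as instances of one notion, that of
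a Lagrangian $NQ$-submanifold \cite{Roytenberg,Severa}. Their deformation
problems can therefore be treated together. This was done in all degrees by
Cueca and Schnitzer \cite{CS}.

The purpose of this note is to simplify the proof of their main result. There
are two changes:
\begin{itemize}
\item We write down the Lagrangian tubular neighbourhood directly, starting from
the Euler vector field of the grading, see \eqref{eq:Z} and \eqref{eq:Theta}.
\item We obtain the $L_\infty$-algebra and its uniqueness in one step from the
Poincar\'e--Birkhoff--Witt theorem, see \S\ref{sec:Linf}.
\end{itemize}
We first state the result and then compare the argument with earlier ones.

\subsection*{The framework.}
Our definitions are those of \cite{CS} and are recalled in Section~\ref{sec:pre}
and Appendix~\ref{app}. We write $\pi$ and $0_\cL$ for the projection and the
zero section of $T^*[n]\cL$. The three parts below are the theorems of
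\cite[\S3.3, \S4.1 and \S4.2]{CS}, respectively.

\begin{theorem}[Cueca--Schnitzer]\label{thm:main}
Let $j\colon\cL\hookrightarrow\cM$ be a Lagrangian submanifold of a symplectic
$n$-manifold, $n\geq1$, and denote the bodies by $L\subseteq M$.
\begin{enumerate}
\item[(a)] $\cL$ has a \emph{Lagrangian tubular neighbourhood}: a
symplectomorphism $\Psi\colon T^*[n]\cL\to\cM|_U$, with $U\supseteq L$ open in
$M$, such that $\Psi\circ0_\cL=j$.
\end{enumerate}
Suppose in addition that $Q=\{\theta,\cdot\}$ is a homological vector field on
$\cM$ tangent to $\cL$.
\begin{enumerate}
\item[(b)] For each Lagrangian tubular neighbourhood $\Psi$, the brackets
\begin{equation}\label{eq:brackets}
l^k(f_1,\dots,f_k)=(-1)^{\sum_i(k-i)(|f_i|-n)}\,
0_\cL^*\{\cdots\{\Psi^*\theta,\pi^*f_1\},\dots,\pi^*f_k\}
\end{equation}
make $C_\cL[n-1]$ an $L_\infty$-algebra. Any two choices of $\Psi$ give
$L_\infty$-isomorphic algebras.
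\item[(c)] Let $f_t\in C^n_\cL$ be a smooth curve with $f_0=0$ such that every
$\Psi(\graph(\D f_t))$ is a Lagrangian $NQ$-submanifold of $\cM|_U$. Then its
Taylor series $\hat f\in\nu C^n_\cL[[\nu]]$ is a Maurer--Cartan element:
$\sum_{k\geq1}\frac1{k!}l^k(\hat f,\dots,\hat f)=0$. If $L=M$, then the graph of
$\D f$, for $f\in C^n_\cL$, is an $NQ$-submanifold if and only if $f$ is a
Maurer--Cartan element, the sum being finite.
\end{enumerate}
\end{theorem}

No compactness is assumed, and $\Psi$ is defined on all of $T^*[n]\cL$. The
hypothesis $n\geq1$, which the proof in \cite{CS} also uses, is necessary for
this: $T^*S^1$ does not embed symplectically in a sphere. The isomorphisms in
(b) are non-canonical in \cite{CS}. Ours are canonical and compatible with
composition.

\subsection*{The Lagrangian tubular neighbourhood.}
The proof of (a) in \cite{CS} follows Weinstein \cite{Weinstein}. A graded
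tubular neighbourhood theorem is proved by induction on the degree, using double
vector bundles. The normal derivative is then corrected, two symplectic forms
are compared in coordinates, and a graded Darboux--Weinstein theorem identifies
them. For ordinary manifolds there is a quicker route through Liouville vector
fields, whose relation to cotangent bundles goes back to Nagano \cite{Nagano}.
In Meinrenken's version \cite[\S4.1]{Meinrenken}, an initial tubular
neighbourhood and its homotopy operator give a Liouville vector field. This is
linearized by the theorem of Bursztyn, Lima and Meinrenken on Euler-like vector
fields \cite{BLM}, and the resulting linear form is identified with the
canonical one.

We borrow the idea of using a Liouville vector field, but in positive degree the
initial tubular neighbourhood is superfluous. As Roytenberg observed
\cite{Roytenberg}, the grading supplies a global Liouville vector field. Adding
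one Hamiltonian vector field makes it vanish along $\cL$. Limits along its flow,
a classical device in linearization problems \cite{Sternberg}, then define a map
straight to $T^*[n]\cL$, and this map is Poisson by a scaling identity. The
limits exist by a computation in one chart, for which we use the rescaling of
\cite{BLM} and \cite[Lemma 2.1]{Meinrenken}. The graded Darboux theorem of
\cite{CS} plays no role, and we do not reprove it.

\subsection*{The $L_\infty$-algebra and deformations.}
In \cite{CS}, part (b) rests on Voronov's theorem on derived brackets
\cite{Voronov}, on an isotopy between two tubular neighbourhoods, and on the
method of Cattaneo and Sch\"atz \cite{CattaneoSchaetz} for integrating such an
isotopy. For $n=1$, the isomorphisms induced by changes of tubular neighbourhood
are characterized in \cite{AM}. Bandiera \cite{Bandiera} gives an intrinsic
description of derived brackets by homotopy transfer. We use instead Bordemann's
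idea \cite{Bordemann} of realizing derived brackets on a quotient of an
enveloping algebra, and we prove the case we need in Lemma~\ref{lem:pbw}. The
point is that, for germs of functions along $\cL$, this quotient does not
involve a tubular neighbourhood, so uniqueness is immediate. Part (c) is a
Taylor expansion, as in \cite{CS}. We expand along the fibres, which avoids the
induction on time derivatives.

\section{Preliminaries}\label{sec:pre}

This section fixes notation and records two facts on Lagrangian submanifolds.

\subsection{Graded manifolds and flows.}\label{sec:flows}
An $n$-manifold $\cM=(M,C_\cM)$ has local coordinates of degrees $0,\dots,n$.
Functions are smooth in the coordinates of degree $0$ and polynomial in the
others. A family of functions is smooth if its coefficients in charts are
jointly smooth. The Euler vector field is given by $\cE_\cM f=|f|f$. A
submanifold $j\colon\cL\hookrightarrow\cM$ has closed body $L$. Around each
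point of $L$ there are \emph{adapted coordinates} $(x^i,y^\alpha)$: the
$y^\alpha$ generate the ideal sheaf $\cI=\ker j^*$ and the $x^i$ restrict to
coordinates on $\cL$.

A time-dependent vector field $W_t$ of degree $0$ acts on
$C^0_\cM=C^\infty(M)$ as an ordinary vector field, its \emph{body}. The flow
equation $\frac{\D}{\D t}\varphi_t^*=\varphi_t^*W_t$, with the identity as
initial value, has a unique smooth solution wherever the flow of the body
exists. Indeed, once the pull-backs of the coordinates of degree $<k$ are known,
the equation for those of degree $k\geq1$ is an inhomogeneous linear ODE for
finitely many coefficients. Solving backwards shows that each $\varphi_t$ is an
open embedding.

\subsection{Symplectic structures and shifted cotangent bundles.}\label{sec:cot}
A symplectic form of degree $n$ is equivalent to a non-degenerate Poisson
bracket of degree $-n$. Thus $C_\cM[n]$ is a graded Lie algebra,
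$X_f=\{f,\cdot\}$ is a vector field of degree $|f|-n$,
\[
X_{fg}=fX_g+(-1)^{|f||g|}gX_f,
\]
and the Hamiltonian vector fields of the coordinates of any chart form a basis
of the vector fields. Symplectomorphisms are the diffeomorphisms preserving
brackets. For $n\geq1$, a homological vector field preserving the symplectic
form is $Q=X_\theta$, with $\theta\in C_\cM^{n+1}$ and $\{\theta,\theta\}=0$
\cite{Roytenberg}.

The fibrewise linear functions on $T^*[n]\cL$ are the functions $J(X)$, of degree
$|X|+n$, for $X\in\fX(\cL)$. The map $J$ is $C_\cL$-linear and sends a local
basis of vector fields to fibre coordinates. The canonical bracket is
\begin{equation}\label{eq:can}
\{\pi^*f,\pi^*f'\}=0,\qquad \{J(X),\pi^*f\}=\pi^*X(f),\qquad
\{J(X),J(Y)\}=J([X,Y]).
\end{equation}
The functions $\pi^*f$ and $J(X)$ separate the points of the body and include
coordinates around each point. Hence a map into $T^*[n]\cL$ is determined by
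their pull-backs, and it is Poisson if it preserves their brackets. We write
$\kappa_s$ for fibrewise multiplication by $s$.

\subsection{Lagrangian submanifolds.}
A submanifold $\cL$ is \emph{Lagrangian} if $\{\cI,\cI\}\subseteq\cI$ and
adapted charts have as many $x$'s as $y$'s. It is an \emph{$NQ$-submanifold} if
$Q$ is tangent to it, that is, $Q(\cI)\subseteq\cI$. For Lagrangian $\cL$ and
$g\in\cI$, the vector field $X_g$ restricts to a vector field $\rho(g)$ on $\cL$.
By the Leibniz and Jacobi identities,
\begin{equation}\label{eq:rho}
\rho(g)(j^*f)=j^*\{g,f\},\qquad \rho(fg)=(j^*f)\rho(g),\qquad
\rho(\{g,g'\})=[\rho(g),\rho(g')].
\end{equation}

\begin{lemma}\label{lem:rho}
Let $\cL$ be Lagrangian.
\begin{enumerate}
\item[(i)] In an adapted chart the $\rho(y^\alpha)$ form a basis of the vector
fields on $\cL$. Hence $\rho\colon\cI\to\fX(\cL)$ has kernel $\cI^2$ and is
surjective, also on global sections.
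\item[(ii)] For $H\in C_\cM$ of positive degree, $X_H$ is tangent to $\cL$ if
and only if $j^*H=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) At a point of $L$ the values of the $X_{y^\alpha}$ are linearly independent,
and their $y$-components $\{y^\alpha,y^\beta\}$ vanish. So the degree $0$ part
of the square matrix $j^*\{y^\alpha,x^i\}$ is invertible. There are no functions
of negative degree, so this matrix is block triangular when ordered by degree,
with its degree $0$ part on the diagonal. It is therefore invertible. The second
claim follows from
$\rho(\sum g_\alpha y^\alpha)=\sum(j^*g_\alpha)\rho(y^\alpha)$ and a partition
of unity.

(ii) For $g\in\cI$ we have $j^*X_H(g)=\pm\rho(g)(j^*H)$. By (i), tangency means
that every vector field on $\cL$ kills $j^*H$. Since $\cE_\cL j^*H=|H|\,j^*H$,
this is equivalent to $j^*H=0$.
\end{proof}

\section{The Lagrangian tubular neighbourhood theorem}

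Throughout this section $\cL$ is a Lagrangian submanifold of $\cM$ and $n\geq1$.
We construct a flow that contracts a neighbourhood onto $\cL$, and then take its
limit.

\subsection{A Liouville vector field vanishing on $\cL$.}
By Lemma~\ref{lem:rho} there is a function $h\in\cI$ of degree $n$ with
$\rho(h)=-\frac1n\cE_\cL$. Put
\begin{equation}\label{eq:Z}
Z=\tfrac1n\cE_\cM+X_h.
\end{equation}

\begin{proposition}\label{prop:Z}
For all $f,f'\in C_\cM$ and $g\in\cI$,
\[
Z\{f,f'\}=\{Zf,f'\}+\{f,Zf'\}-\{f,f'\},\qquad Zf\in\cI,\qquad Zg-g\in\cI^2.
\]
Moreover, $h$ can be chosen so that $Z$ is complete.
\end{proposition}

\begin{proof}
The first identity holds because the bracket has degree $-n$ and $X_h$ is a
derivation of it. Next, $j^*Zf=(\frac1n\cE_\cL+\rho(h))j^*f=0$. Applying $j^*$
to $Z\{g,f\}=\{Zg-g,f\}+\{g,Zf\}$ now gives $\rho(Zg-g)=0$, that is,
$Zg-g\in\cI^2$.

The body $v$ of $Z$ is that of $X_h$, and it vanishes on $L$. Take a complete
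Riemannian metric on $M$ and let $\chi=(1+\|v\|^2)^{-1}$. Then $\chi|_L=1$, so
$\rho(\chi h)=\rho(h)$. Since $X_\chi$ has negative degree, it kills
$C^\infty(M)$, and $X_{\chi h}=\chi X_h+hX_\chi$ has body $\chi v$. This vector
field is bounded, hence complete. Replace $h$ by $\chi h$.
\end{proof}

Fix such an $h$. For $t>0$ let $m_t$ be the flow of $Z$ at time $\log t$. Then
\begin{equation}\label{eq:m}
m_s\circ m_t=m_{st},\qquad m_t\circ j=j,\qquad
\{m_t^*f,m_t^*f'\}=t\,m_t^*\{f,f'\}.
\end{equation}
The second identity follows from $j^*Z=0$. The third holds because
$B(t)=m_{1/t}^*\{m_t^*f,m_t^*f'\}$ satisfies $t\dot B=B$ by
Proposition~\ref{prop:Z}.

\subsection{The flow in an adapted chart.}
In adapted coordinates write $\delta_t(x,y)=(x,ty)$. We use charts whose body is
a product of balls centred at the origin, so that $\delta_t$ preserves the chart
for $t\in[0,1]$.

\begin{lemma}\label{lem:local}
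Each $p\in L$ has an adapted chart $V$, an open neighbourhood $V_p\subseteq V$
and open embeddings $\varphi_t\colon\cM|_{V_p}\to\cM|_V$, smooth in $t\in[0,1]$,
such that $m_t=\delta_t\circ\varphi_t$ on $V_p$ for $0<t\leq1$.
\end{lemma}

\begin{proof}
Define a vector field $W_t$ of degree $0$ on an adapted chart $V$ by
\[
W_tx^i=t^{-1}\delta_t^*(Zx^i),\qquad
W_ty^\alpha=t^{-2}\delta_t^*(Zy^\alpha-y^\alpha).
\]
Since $Zx^i\in\cI$ and $Zy^\alpha-y^\alpha\in\cI^2$, it extends smoothly to $t=0$
and its body vanishes at $p$. So its flow $\varphi_t$, normalized by
$\varphi_1=\id$, exists for all $t\in[0,1]$ on some neighbourhood $V_p$ of $p$.
The maps $\psi_t=\delta_t\circ\varphi_t$ satisfy
\[
t\tfrac{\D}{\D t}\psi_t^*x^i=\varphi_t^*(tW_tx^i)=\psi_t^*Zx^i,\qquad
t\tfrac{\D}{\D t}\psi_t^*y^\alpha
=\varphi_t^*(ty^\alpha+t^2W_ty^\alpha)=\psi_t^*Zy^\alpha.
\]
This is the flow equation of $m_t$, and $\psi_1=m_1$. Hence $\psi_t=m_t$.
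\end{proof}

\subsection{The symplectomorphism.}
Let $U$ be the set of $u\in M$ such that $m_t(u)$ converges, as $t\to0$, to a
point $r(u)\in L$. By Lemma~\ref{lem:local}, $U$ is the union of the sets
$m_s^{-1}(V_p)$ with $s>0$ and $p\in L$. It is thus an open neighbourhood of $L$,
invariant under all $m_s$. We shall define $\Theta\colon\cM|_U\to T^*[n]\cL$ by
\begin{equation}\label{eq:Theta}
\Theta^*\pi^*j^*f=f_{(0)}:=\lim_{t\to0}m_t^*f,\qquad
\Theta^*J(\rho(g))=g_{(1)}:=\lim_{t\to0}\tfrac1t\,m_t^*g,
\end{equation}
for $f\in C_\cM$ and $g\in\cI$. As $j^*$ and $\rho$ are surjective, on any open
subset of $U$ at most one map satisfies \eqref{eq:Theta}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
\emph{The limits exist.} Write $g=\sum g_\alpha y^\alpha$ on $V$. On $V_p$,
Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:loc}
m_t^*f=\varphi_t^*\delta_t^*f,\qquad
\tfrac1t\,m_t^*g=\varphi_t^*\sum(\delta_t^*g_\alpha)y^\alpha,
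\end{equation}
and both families are smooth up to $t=0$. The same holds on $m_s^{-1}(V_p)$,
because $m_t^*=m_s^*m_{t/s}^*$. So the limits exist on $U$ and commute with
derivatives, hence with brackets. They satisfy
\begin{equation}\label{eq:weights}
m_s^*f_{(0)}=f_{(0)},\qquad m_s^*g_{(1)}=s\,g_{(1)}.
\end{equation}

\emph{The map $\Theta$ exists.} By Lemma~\ref{lem:rho}, the functions
$\pi^*j^*x^i$ and $J(\rho(y^\alpha))$ are bundle coordinates on $T^*[n]\cL$. Let
$\iota\colon\cM|_V\to T^*[n]\cL$ be the open embedding that pulls them back to
$x^i$ and $y^\alpha$. Setting $t=0$ in \eqref{eq:loc} shows that the open
embedding $\iota\circ\varphi_0$ satisfies \eqref{eq:Theta} on $V_p$. By
\eqref{eq:weights}, so does $\kappa_s^{-1}\circ\iota\circ\varphi_0\circ m_s$ on
$m_s^{-1}(V_p)$. By uniqueness these maps glue to a local diffeomorphism $\Theta$
with $\Theta\circ m_s=\kappa_s\circ\Theta$. From $m_t\circ j=j$ we get
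$j^*f_{(0)}=j^*f$ and $j^*g_{(1)}=0$, that is, $\Theta\circ j=0_\cL$.

\emph{It is a diffeomorphism.} It suffices to check bijectivity on bodies. The
image is open, contains the zero section and is invariant under all $\kappa_s$
with $s>0$, so it is everything. Suppose $\Theta(u)=\Theta(u')$. Since
$\pi\circ\Theta=r$ on bodies, $u$ and $u'$ have the same limit point $p$. For
small $s$, the points $m_s(u)$ and $m_s(u')$ lie in $V_p$ and have the same
image. As $\Theta$ is injective on $V_p$, we get $u=u'$.

\emph{It is Poisson.} For $f,f'\in C_\cM$ and $g,g'\in\cI$, the last identity in
\eqref{eq:m} gives
\[
\{f_{(0)},f'_{(0)}\}=0,\qquad
\{g_{(1)},f_{(0)}\}=\{g,f\}_{(0)},\qquad
\{g_{(1)},g'_{(1)}\}=\{g,g'\}_{(1)}.
\]
By \eqref{eq:rho}, these say that $\Theta^*$ preserves the three brackets
\eqref{eq:can}. Take $\Psi=\Theta^{-1}$.
\end{proof}

\section{Deformations}

From now on $Q=X_\theta$ is a homological vector field tangent to $\cL$. By
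Lemma~\ref{lem:rho}(ii), $\theta\in\cI$.

\subsection{The $L_\infty$-algebra and its uniqueness.}\label{sec:Linf}
Let $\fg$ be a graded Lie algebra and $P\colon\fg\to A$ a linear surjection of
degree $0$ whose kernel $\fk$ is a subalgebra. Let $\theta\in\fk$ have degree $1$
and satisfy $[\theta,\theta]=0$. Following \cite{Bordemann}, consider the
quotient of the enveloping algebra
\[
K=\cU(\fg)/\cU(\fg)\fk,\qquad D\colon K\to K,\quad D[u]=[\theta u].
\]
For $x\in\fg$ the coproduct satisfies
$\Delta(ux)=\Delta(u)(x\otimes1+1\otimes x)$, so $K$ is a quotient coalgebra of
$\cU(\fg)$. Likewise $D$ is a coderivation, because $\theta$ is primitive. Also
$D^2=0$, since $\theta^2=\frac12[\theta,\theta]=0$, and $D[1]=0$, since
$\theta\in\fk$.

\begin{lemma}[cf.\ \cite{Bordemann,Voronov}]\label{lem:pbw}
Let $\sigma\colon A\to\fg$ be a linear map of degree $0$ with $P\sigma=\id$ and
$[\sigma A,\sigma A]=0$. Then
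\[
e_\sigma\colon\sym A\to K,\qquad
a_1\cdots a_k\mapsto[\sigma(a_1)\cdots\sigma(a_k)],
\]
is an isomorphism of coalgebras, and the codifferential $e_\sigma^{-1}De_\sigma$
has Taylor coefficients $P[\cdots[\theta,\sigma a_1],\dots,\sigma a_k]$.
\end{lemma}

\begin{proof}
Identify $A$ with the abelian subalgebra $\sigma A$, so that $\fg=A\oplus\fk$
and $\sym A=\cU(A)$. Then $e_\sigma$ is the composition of the coalgebra maps
$\cU(A)\to\cU(\fg)\to K$. Apply the Poincar\'e--Birkhoff--Witt theorem to a basis
of $A$ followed by a basis of $\fk$. It shows that multiplication
$\cU(A)\otimes\cU(\fk)\to\cU(\fg)$ is bijective. Thus
$\cU(\fg)=\cU(A)\oplus\cU(\fg)\fk$, and $e_\sigma$ is bijective.

Use $e_\sigma$ to identify $K$ with $\sym A$. The class of $x\in\fg$ is then $Px$,
and $A$ acts on $K$ by the product of $\sym A$. In $K$ we have
\[
x\,a_1\cdots a_k=[x,a_1]\,a_2\cdots a_k\pm a_1\,(x\,a_2\cdots a_k).
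\]
The counit kills $x\,a_2\cdots a_k$, so the last term lies in $\sym^{\geq2}A$.
By induction on $k$, the component of $x\,a_1\cdots a_k$ in $\sym^1A$ is
$P[\cdots[x,a_1],\dots,a_k]$. Take $x=\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $\fg$ be the graded Lie algebra of germs along $L$ of sections of $C_\cM[n]$.
Put $A=C_\cL[n]$ and $P=j^*$. The kernel of $P$ consists of the germs in $\cI$,
so it is a subalgebra containing $\theta$. This defines $(K,D)$ without any
choice.

A Lagrangian tubular neighbourhood $\Psi$ gives a right inverse
$\sigma=(\Psi^{-1})^*\pi^*$ of $P$, whose image is abelian by \eqref{eq:can}. By
Lemma~\ref{lem:pbw}, $e_\sigma^{-1}De_\sigma$ is an $L_\infty$-structure on
$C_\cL[n-1]$, and its brackets are \eqref{eq:brackets}. If $\Psi'$ is another
neighbourhood, with right inverse $\sigma'$, then
\[
F_{\Psi'\Psi}=e_{\sigma'}^{-1}\circ e_\sigma
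\]
is a coalgebra isomorphism that fixes $1$ and intertwines the two
codifferentials.
\end{proof}

\begin{remark}
The formula shows that $F_{\Psi''\Psi'}\circ F_{\Psi'\Psi}=F_{\Psi''\Psi}$. The
linear part of $F_{\Psi'\Psi}$ is the identity, since
$\sigma a-\sigma'a\in\fk$. Only the germs of $\Psi$ and $\Psi'$ along the zero
section were used.
\end{remark}

\subsection{The Maurer--Cartan equation.}
Fix $\Psi$ and use it to identify $\cM|_U$ with $T^*[n]\cL$. For $f\in C_\cL^n$,
the degree $0$ vector field $Y_f=\{\cdot,\pi^*f\}=-X_{\pi^*f}$ kills $\pi^*C_\cL$
and sends $J(X)$ to $\pi^*X(f)$. Its flow at time $s$ is therefore the fibre
translation $\tau_{sf}$, where
\[
\tau_f^*\pi^*=\pi^*,\qquad \tau_f^*J(X)=J(X)+\pi^*X(f).
\]
In particular $\tau_f$ is a symplectomorphism, and $\graph(\D f)$, the image of
$\tau_f\circ0_\cL$, is Lagrangian. For a curve with $f_0=0$, the maps
$\tau_{f_t}$ form the flow of $-X_{\pi^*\dot f_t}$. So the families
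$\graph(\D f_t)$ are exactly the small deformations of \cite[\S4.2]{CS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
By Lemma~\ref{lem:rho}(ii), $\graph(\D f)$ is an $NQ$-submanifold if and only if
$0_\cL^*\tau_f^*\theta=0$. We have $0_\cL^*\theta=0$ and
$0_\cL^*Y_f^k\theta=l^k(f,\dots,f)$. Taylor's formula for
$s\mapsto0_\cL^*\tau_{sf}^*\theta$ thus reads
\begin{equation}\label{eq:taylor}
0_\cL^*\tau_f^*\theta=\sum_{k=1}^N\frac1{k!}\,l^k(f,\dots,f)
+\int_0^1\frac{(1-s)^N}{N!}\,0_\cL^*\tau_{sf}^*Y_f^{N+1}\theta\;\D s.
\end{equation}
A smooth curve $f_t$ with $f_0=0$ is $t$ times a smooth curve. Since $Y_f$ is
linear in $f$, the remainder for $f=f_t$ is $t^{N+1}$ times a smooth curve. As
$N$ is arbitrary, the Taylor series of $0_\cL^*\tau_{f_t}^*\theta$ at $t=0$ is
$\sum_k\frac1{k!}l^k(\hat f,\dots,\hat f)$. This proves the first claim. It also
gives the formal converse: if $\hat f$ is a Maurer--Cartan element, then
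$0_\cL^*\tau_{f_t}^*\theta$ vanishes to infinite order at $t=0$.

If $L=M$, all fibre coordinates have positive degree, so $\theta$ is a polynomial
of order at most $n+1$ in them. Each $Y_f$ lowers this order. Hence
$Y_f^{n+2}\theta=0$, and \eqref{eq:taylor} with $N=n+1$ proves the second claim.
\end{proof}

\subsection{Gauge equivalence.}
The proof of Theorem~\ref{thm:main} is complete. For the reader's convenience we
add the geometric meaning of the gauge equation. Here the argument is that of
\cite[\S4.3]{CS}.

\begin{proposition}
Let $f_t\in C^n_\cL$, with $f_0=0$, be a smooth curve such that each
$\graph(\D f_t)$ is an $NQ$-submanifold. Let $h_t\in C^{n-1}_{T^*[n]\cL}$ be a
smooth curve such that $X_{Qh_t}$ generates diffeomorphisms $\Phi_t$, with
$\Phi_0=\id$, and put $\lambda_t=-0_\cL^*\tau_{f_t}^*h_t$. Then $\Phi_t$ maps
$\cL$ onto $\graph(\D f_t)$ for all $t$ if and only if
\begin{equation}\label{eq:gauge}
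\dot f_t=0_\cL^*\{\tau_{f_t}^*\theta,\pi^*\lambda_t\}.
\end{equation}
\end{proposition}

\begin{proof}
The flow $\tau_{f_t}^{-1}\circ\Phi_t$ has Hamiltonian
$\tau_{f_t}^*Qh_t+\pi^*\dot f_t$. By Lemma~\ref{lem:rho}(ii), it preserves the
zero section if and only if $\dot f_t=-0_\cL^*\tau_{f_t}^*Qh_t$. The function
$h_t+\pi^*\lambda_t$ vanishes on the graph, to which $Q$ is tangent. So we may
replace $h_t$ by $-\pi^*\lambda_t$ in this equation, which gives
\eqref{eq:gauge}.
\end{proof}

Expanding as in \eqref{eq:taylor} turns \eqref{eq:gauge} into the gauge equation
$\dot f_t=\sum_{k\geq0}\frac1{k!}l^{k+1}(f_t,\dots,f_t,\lambda_t)$. This holds
exactly if $L=M$, and as an identity of Taylor series in general. Conversely, a
given $\lambda_t$ comes from $h_t=-\pi^*\lambda_t$, provided the corresponding
flow exists.

\appendix
\section{Conventions on $L_\infty$-algebras and enveloping algebras}\label{app}

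Let $A$ be a graded real vector space. An \emph{$L_\infty$-structure} on $A[-1]$
is a coderivation $D$ of degree $1$ of the symmetric coalgebra $\sym A$ with
$D^2=0$ and $D(1)=0$. Its \emph{Taylor coefficients} are the components
$D_k\colon\sym^kA\to A$. Its skew-symmetric brackets are
\[
l^k(a_1,\dots,a_k)=(-1)^{\sum_i(k-i)|a_i|}D_k(a_1\cdots a_k),
\]
with degrees taken in $A$. An \emph{$L_\infty$-isomorphism} is a coalgebra
isomorphism that fixes $1$ and intertwines the coderivations.

The enveloping algebra $\cU(\fg)$ of a graded real Lie algebra is a bialgebra in
which the elements of $\fg$ are primitive. We use the
\emph{Poincar\'e--Birkhoff--Witt theorem} \cite[Appendix B]{Quillen} in the
following form. Given a totally ordered homogeneous basis of $\fg$, the
non-decreasing monomials in which no odd element is repeated form a basis of
$\cU(\fg)$.

\end{document}
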